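\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\Oscr}{\mathcal O}
\newcommand{\Dscr}{\mathcal D}
\newcommand{\Fscr}{\mathcal F}
\newcommand{\Gscr}{\mathcal G}
\newcommand{\Pscr}{\mathcal P}
\newcommand{\Tscr}{\mathcal T}
\newcommand{\Vscr}{\mathcal V}
\newcommand{\Wscr}{\mathcal W}
\newcommand{\Aff}{\mathbb A}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\m}{\mathfrak m}
\newcommand{\uEnd}{\operatorname{\mathcal{E}\mathit{nd}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\add}{add}
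\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\qgr}{qgr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\diag}{diag}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}[lemma]{Question}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title[Local and global existence of NCCRs]{Local and global existence of noncommutative crepant resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the existence of a noncommutative crepant resolution (NCCR) is not a Zariski local property. In every dimension $\ge 6$ we construct an affine Gorenstein variety which has no NCCR, although it is covered by affine open subsets which do have one. The variety has a projective crepant resolution. This resolution carries tilting bundles locally over the base, but it has no tilting complex.
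\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Preliminaries}
All fields below have characteristic zero. Our subject is the following notion, due to Van den Bergh.

\begin{definition}\cite{VdBNCCR}
A nonzero finitely generated reflexive module $M$ over a normal Gorenstein domain $R$ \emph{gives a noncommutative crepant resolution} (NCCR) if $\End_R(M)$ is a maximal Cohen--Macaulay $R$-module and a ring of finite global dimension.
\end{definition}

An important source of NCCRs is tilting theory. If $Y\to \Spec R$ is a projective crepant resolution of a variety, then the endomorphism ring of any tilting complex on $Y$ is an NCCR of $R$ \cite[Theorem 1.5]{IW}. We refer to \cite{VdBICM} for a survey.

\subsection{The local-to-global problem}
Whether a \emph{given} module gives an NCCR may be checked on the local rings of $R$ (see also \cite[\S3]{SVdB}). Local NCCRs are however very far from unique, and so this says nothing about existence.

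\begin{question}\label{q}
Assume that all local rings of a normal affine Gorenstein variety $X$ have an NCCR. Does $X$ have an NCCR? Similarly, if a crepant resolution of $X$ has tilting bundles locally over $X$, does it have a global one?
\end{question}

There are indications in both directions. For a projective crepant resolution with fibers of dimension $\le 1$ the construction of tilting bundles in \cite{VdBflops} is global. For symplectic resolutions the construction of Kaledin \cite{Kaledin} is \'etale local on the base. It is also known that one cannot replace the local rings in Question \ref{q} by their completions. By a theorem of Dao \cite[Theorem 3.1]{Dao} a factorial threefold with a node has no NCCR, while the completed node has one. In such examples NCCRs already fail to exist for a Zariski local ring, so they have no bearing on Question \ref{q} itself, to which we know of no answer in the literature.

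Our main result is that the answer to both parts of Question \ref{q} is negative.

\begin{theorem}[\S\ref{sec:conclusion}]\label{thm:main}
For every $d\ge 6$ there is a normal affine Gorenstein complex variety $X$ of dimension $d$, with a projective crepant resolution $\pi:Y\to X$, such that the following holds.
\begin{enumerate}
\item $X$ is covered by affine open subsets $U$ such that $\pi^{-1}(U)$ has a tilting bundle containing the structure sheaf as a summand. In particular each $U$ has an NCCR, given by a maximal Cohen--Macaulay module.
\item $X$ has no NCCR, and $Y$ has no tilting complex.
\end{enumerate}
\end{theorem}

We make no claim about dimensions $\le 5$. See Remark \ref{rem:dimension}.

\subsection{The example}
Let $q_1,q_2$ be quadratic forms in seven variables, depending linearly on a parameter $t\in\Aff^1$, and let $g_1,g_2$ be quintic forms. We take all of these to be general. For $d=6$ the variety $X$ is an affine neighborhood of the curve $Z=\{0\}\times B$ in
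\[
\{q_1+g_1=q_2+g_2=0\}/\mu_3\ \subset\ (\Aff^7/\mu_3)\times B,
\]
where $B\to\Aff^1$ is a sufficiently large finite Galois cover. Transversally to a general point of $Z$ the singularity of $X$ is the anticanonical cone over a smooth intersection of two quadrics $F\subset\PP^6$. Over finitely many points of $B$ the fourfold $F$ becomes singular. The quintics ensure that the blowup of $X$ in $Z$ remains smooth there.

\subsection{A cohomological obstruction}
To exclude a global NCCR we use the following analogue of Manin's obstruction to rationality \cite{Manin}. It applies to cones over arbitrary smooth varieties.

\begin{proposition}[Proposition \ref{prop:obstruction}]\label{prop:introobs}
Let $F$ be a smooth projective variety of dimension $\ge 2$ over a field $K$. Let $\hat S$ be the completed homogeneous coordinate ring of $F_{\bar K}$, and assume that it is normal and Gorenstein. Assume that $M$ gives an NCCR of $\hat S$ and that the isomorphism class of $M$ is fixed by a subgroup $G\subset\Gal(\bar K/K)$. Then $G$ acts on $K_0(F_{\bar K})$ through a finite group $\bar G$, and $H^1(\bar G,K_0(F_{\bar K}))=0$.
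\end{proposition}

The monodromy group of our family over $\Aff^1$ is the Weyl group of type $D_7$, and this contains an involution for which $H^1$ is nonzero. One might expect the obstruction to vanish after base change to $B$, since $B$ can be chosen to kill the monodromy. However, \emph{a module giving an NCCR is automatically invariant, near a ramification point of $B\to\Aff^1$, under the inertia group of that point} (Lemma \ref{lem:rigid}). As the inertia groups generate the Galois group, a global NCCR still sees all of the monodromy. A local ring sees only one inertia group.

\subsection{Local tilting bundles}
To prove Theorem \ref{thm:main}(1) we construct a tilting bundle on the exceptional divisor and extend it to the formal neighborhood. In view of Dao's examples the delicate point is to descend from there to a Zariski neighborhood. The obstruction to doing so is a class in a Grothendieck group, and we need a tilting bundle for which this class vanishes.

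\begin{proposition}[Proposition \ref{prop:good}]
Let $F\subset\PP^6$ be the base locus of a pencil of quadrics over an algebraically closed field. Assume that all members of the pencil have rank $\ge 6$ and that some member has rank $7$. Then $F$, which may be singular, has a tilting bundle $T$ such that $\Ext^{>0}_F(T,T\otimes\omega_F^{-l})=0$ for $l\ge0$ and
\[
[T]\in\QQ[\Oscr_F]+(1-[\omega_F^{-1}])K_0(F)_\QQ.
\]
\end{proposition}

\subsection{Related work}
The closest earlier work is that of Hu and Schimpf \cite{HS}. They construct a fourfold with two strongly crepant categorical resolutions which are equivalent locally but not globally. This concerns uniqueness rather than existence (their fourfold has an NCCR). In the proof of \cite[Proposition 1.5]{HS} they show that a rigid complex is fixed by an automorphism which is trivial on a Cartier divisor. Our Lemma \ref{lem:rigid} is the version of this argument for reflexive modules.

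The relation between intersections of quadrics, Clifford algebras and stacky curves which we use in \S\ref{sec:quadrics} comes from \cite{BEH,Kapranov,BO,Kuznetsov}. Lemma \ref{lem:lift} is a variant of the deformation theory of tilting bundles in \cite{Kaledin,Karmazyn}. Lemma \ref{lem:descent} combines results of \cite{KMV,OrlovFormal} with a theorem of Thomason \cite{Thomason}. In \S\ref{sec:obstruction} we pass from a graded NCCR to a Morita trivial sheaf of algebras on the exceptional divisor. This is a simple instance of a technique developed for Kirwan resolutions in \cite[\S\S7,8]{SVdBKirwan}.

\section{Notation and conventions}
Schemes are noetherian and modules are finitely generated. We abbreviate ``maximal Cohen--Macaulay'' to MCM. For an object $T$ of a triangulated category, $\thick(T)$ is the smallest thick subcategory containing $T$. We put $K_0(Y)=K_0(\Perf Y)$, and $G_0(R)$ is the Grothendieck group of all finitely generated $R$-modules.

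A vector bundle $T$ on $Y$ is \emph{tilting} if $\Ext^{>0}_Y(T,T)=0$ and $\thick(T)=\Perf Y$. The second condition holds if and only if $\RHom_Y(T,-)$ kills no nonzero complex with quasi-coherent cohomology. For a tilting bundle we have $\Perf Y\cong K^b(\add T)$. If $Y$ is projective over an affine scheme and $\Oscr_Y(1)$ is ample and generated by seven sections, then the Koszul complex shows that $\Perf Y=\thick(\Oscr_Y,\dots,\Oscr_Y(6))$.

For a graded ring $A$ we write $\gr A$ for the category of graded modules and $\qgr A$ for its quotient by the finite dimensional ones. We use $M(1)_n=M_{n+1}$. If $R$ is Gorenstein then we identify $D_{sg}(R)=D^b(R)/\Perf R$ with the stable category of MCM modules, and similarly for the graded version $D^{\gr}_{sg}$.

\section{Generalities}
\subsection{Rigidity}
Let $R$ be a normal Gorenstein domain and let $M$ be a reflexive $R$-module such that $\End_R(M)$ is MCM. By \cite[Theorem 4.4]{AG}, $M$ is locally free on the regular locus of $R$. We use this below without further comment.

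\begin{lemma}\label{lem:rigid}
Assume in addition that $(R,\m)$ is local of dimension $d\ge 4$. Let $0\neq s\in\m$ be such that $R$ is regular at all nonmaximal primes containing $s$. Let $\sigma$ be an automorphism of $R$ such that $\sigma(r)-r\in sR$ for all $r\in R$. Then $\sigma^*M\cong M$.
\end{lemma}
\begin{proof}
Put $M'=\sigma^*M$, $E=\End_R(M)$, $H=\Hom_R(M,M')$ and let $U$ be the punctured spectrum of $R$. The hypothesis on $\sigma$ provides an isomorphism $\phi_0:M/sM\to M'/sM'$. Since $M$, $M'$ are locally free along $U\cap V(s)$, the sheaves $H/sH$ and $E/sE$ are isomorphic on $U$. As $E/sE$ has depth $d-1\ge3$ we obtain
\[
H^1(U,H/sH)\cong H^2_\m(E/sE)=0.
\]
Hence $s$ acts surjectively on $H^1(U,H)=H^2_\m(H)$.

The last module has finite length. Indeed it is Matlis dual to $\Ext^{d-2}_R(H,R)$. At a prime of height $h<d$ the reflexive module $H$ has depth $\ge\min(2,h)$, so there $\Ext^i_R(H,R)$ vanishes for $i>\max(h-2,0)$, and in particular for $i=d-2$. Now Nakayama's lemma yields $H^1(U,H)=0$.

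It follows that $H=H^0(U,H)\to H^0(U,H/sH)$ is surjective. Thus $\phi_0|U$ lifts to $\phi:M\to M'$. By symmetry its inverse lifts to $\psi:M'\to M$. Since $E/sE$ embeds in $H^0(U,E/sE)$ we get $\psi\phi\in 1+sE$. So $\psi\phi$ is invertible, and so is $\phi\psi$ for the same reason.
\end{proof}

\subsection{Lifting tilting bundles}
\begin{lemma}\label{lem:lift}
Let $R$ be a noetherian ring which is complete for an ideal $I$. Let $Y$ be projective over $R$ and assume $I\Oscr_Y=\Oscr_Y(-D)$ for an effective Cartier divisor $D$. Let $T$ be a tilting bundle on $D$ such that
\begin{equation}\label{eq:lifthyp}
\Ext^{>0}_D(T,T(-lD))=0\qquad\text{for } l\ge0.
\end{equation}
Then $T$ extends to a tilting bundle $\Tscr$ on $Y$, and the restriction $K_0(Y)\to K_0(D)$ is an isomorphism. If $\Oscr_D$ is a summand of $T$ then we may assume that $\Oscr_Y$ is a summand of $\Tscr$.
\end{lemma}
\begin{proof}
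The obstruction to extending $T$ from $lD$ to $(l+1)D$ is an element of $\Ext^2_D(T,T(-lD))=0$. So $T$ extends to a vector bundle $\Tscr$ by Grothendieck's existence theorem. The same applies to a complement of $\Oscr_D$ in $T$, which takes care of the last claim.

Assume that $G\in\Perf Y$ satisfies
\begin{equation}\label{eq:connective}
\Ext^{>0}_D(T,G(-lD)|D)=0\qquad\text{for } l\ge 0,
\end{equation}
where the restriction is derived. The theorem on formal functions then gives $\Ext^{>0}_Y(\Tscr,G(-lD))=0$ for $l\ge0$. Using $l=1$ we see that
\begin{equation}\label{eq:surj}
\Hom_Y(\Tscr,G)\to\Hom_D(T,G|D)
\end{equation}
is surjective.

We first take $G=\Tscr$. We find that $\Ext_Y^{>0}(\Tscr,\Tscr)=0$ and that $\Lambda:=\End_Y(\Tscr)$ surjects onto $\End_D(T)$. The $n$-th power of the kernel lies in $H^0(Y,I^n\uEnd(\Tscr))$, and hence in $I\Lambda$ for $n\gg0$. As $\Lambda$ is $I$-adically complete, projective $\End_D(T)$-modules lift to projective $\Lambda$-modules, uniquely up to isomorphism. In other words restriction gives a bijection between the isomorphism classes in $\add\Tscr$ and in $\add T$.

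Now let $G\in \Perf Y$ be arbitrary. After a shift, $G|D$ is represented by a complex $T_r\to\cdots\to T_0$ with $T_i\in\add T$ placed in degree $-i$. Then \eqref{eq:connective} holds by \eqref{eq:lifthyp}. By \eqref{eq:surj} the map $T_0\to G|D$ lifts to $\Tscr_0\to G$ with $\Tscr_0\in\add\Tscr$. The restriction of the cone of this map is represented by a shorter complex. Moreover a perfect complex on $Y$ with zero restriction to $D$ is zero, since $D$ contains all closed points of $Y$. By induction on $r$ we get $G\in\thick(\Tscr)$. So $\Tscr$ is tilting and
\[
K_0(Y)=K_0(\add\Tscr)\cong K_0(\add T)=K_0(D).\qedhere
\]
\end{proof}

\subsection{Descent from a completion}
\begin{lemma}\label{lem:descent}
Let $R$ be a Gorenstein local ring and let $\hat R$ be its completion for a proper ideal $I$. Assume that $R$ and $\hat R$ are regular outside $V(I)$. Let $N$ be an MCM $\hat R$-module whose class in $G_0(\hat R)$ is a multiple of $[\hat R]$. Then $N\oplus\hat R^a\cong M\otimes_R\hat R$ for some $a\ge 0$ and some MCM $R$-module $M$.
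\end{lemma}
\begin{proof}
Stable $\Hom$'s between MCM modules are annihilated by a power of $I$. Hence $D_{sg}(R)\to D_{sg}(\hat R)$ is fully faithful.

We claim that every object $N'$ of $D_{sg}(\hat R)$ is a summand of an object in the image. Let $f_1,\dots,f_c$ generate a power of $I$ which annihilates the stable endomorphism ring of $N'$. Let $E$ be the tensor product of $N'$ with the Koszul complex on the $f_i$. In $D_{sg}(\hat R)$ the complex $E$ is a sum of shifts of $N'$, one of which is $N'$ itself. The cohomology of $E$ is annihilated by a power of $I$. So it is finitely generated over $R$, and $E\otimes_R\hat R\to E$ is a quasi-isomorphism. This proves the claim.

By \cite[Theorem 2.1]{Thomason} a strictly full triangulated subcategory with this density property contains every object whose class in the Grothendieck group is zero. We have $K_0(D_{sg}(\hat R))=G_0(\hat R)/\ZZ[\hat R]$. So $N$ is stably isomorphic to the completion of an MCM $R$-module, and it remains to add free summands.
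\end{proof}

\section{A cohomological obstruction}\label{sec:obstruction}
Let $F\subset\PP^m_K$ be a smooth geometrically connected projective variety of dimension $\ge2$ over a field $K$ and put $\bar F=F_{\bar K}$. Let $S$ be the homogeneous coordinate ring of $\bar F$. We assume that $S$ is normal and Gorenstein and we let $\hat S$ be its completion at $S_{>0}$. The group $\Gal(\bar K/K)$ acts on $S$, $\hat S$ and $K_0(\bar F)$.

\begin{proposition}\label{prop:obstruction}
Assume that $M$ gives an NCCR of $\hat S$. Let $G\subset\Gal(\bar K/K)$ be a subgroup such that $g^*M\cong M$ for all $g\in G$. Then the image $\bar G$ of $G$ in the automorphism group of $K_0(\bar F)$ is finite, and $H^1(\bar G,K_0(\bar F))=0$.
\end{proposition}
\begin{proof}
\emph{Step 1.} We pass to graded modules. Let $U$ be the punctured spectrum of $\hat S$, which is regular. A self-extension of $M$ is reflexive, so it splits as soon as it splits on $U$. Thus $\Ext^1(M,M)$ embeds in $H^1(U,\uEnd(M))=H^2_\m(\End(M))=0$. By \cite[Proposition 6.1]{KMV} an $\hat S$-module without self-extensions is the completion of a graded $S$-module. So the pairwise nonisomorphic indecomposable summands of $M$ are the completions of graded modules $N_1,\dots,N_n$.

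The $N_i$ are unique up to shift. To see this, decompose a pair $\phi,\psi$ of inverse isomorphisms between two completions into homogeneous components. Then $\sum_j\psi_{-j}\phi_j=1$ in a local ring, so one of the terms is invertible. We normalize the $N_i$ by requiring that their lowest nonzero degree is $0$. Then $G$ permutes the isomorphism classes of the graded modules $N_i$. Let $\Gamma$ be the resulting group of permutations of $\{1,\dots,n\}$.

\smallskip
\emph{Step 2.} We construct a resolution of $K_0(\bar F)$. Put $N=\bigoplus_iN_i$, $\Lambda=\End_S(N)$ and $P_i=\Hom_S(N,N_i)$. The completion of $\Lambda$ is Morita equivalent to $\End(M)$, so all objects of $\gr\Lambda$ have finite projective dimension. The indecomposable projective objects are the $P_i(j)$. Hence
\[
K_0(\gr\Lambda)=\Pi:=\ZZ[v^{\pm1}]^n,
\]
with basis $([P_i])_i$, where $v$ acts as the shift $(-1)$.

Let $L_j$ be the simple top of $P_j$ and write $[L_j]=\sum_iQ_{ij}[P_i]$. Let $C_{ij}\in\ZZ((v))$ be the Hilbert series of $\Hom_\Lambda(P_i,P_j)=\Hom_S(N_i,N_j)$. The Hilbert series of $\Hom_\Lambda(P_i,L_j)$ is $\delta_{ij}$, so $CQ=1$. Thus $Q$ acts injectively on $\Pi$. It also commutes with $\Gamma$, since $C$ does.

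The sheaf $\tilde N$ is a nonzero vector bundle on $\bar F$, so $\qgr\Lambda=\coh(\uEnd(\tilde N))\cong\coh\bar F$. This equivalence sends $P_i$ to $\tilde N_i$. The localization sequence for $\gr\Lambda\to\qgr\Lambda$ now becomes an exact sequence of $\ZZ[v^{\pm1}]$-modules
\begin{equation}\label{eq:resolution}
0\to\Pi\xrightarrow{Q}\Pi\to K_0(\bar F)\to0
\end{equation}
which is equivariant for $G$. In particular $\bar G$ is a quotient of $\Gamma$. As $1-v$ acts nilpotently on $K_0(\bar F)$, we also see that $K_0(\bar F)$ is a finitely generated abelian group.

\smallskip
\emph{Step 3.} Since $\Pi$ is a permutation module we have $H^1(\Gamma,\Pi)=0$. By \eqref{eq:resolution} the finite group $H^1(\Gamma,K_0(\bar F))$ is therefore a $\ZZ[v^{\pm1}]$-submodule of
\[
H^2(\Gamma,\Pi)=H^2(\Gamma,\ZZ^n)\otimes\ZZ[v^{\pm1}].
\]
Every nonzero element of the right-hand side has an infinite orbit under $v$. Hence $H^1(\Gamma,K_0(\bar F))=0$. We conclude by the injectivity of inflation on $H^1$.
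\end{proof}

\section{Intersections of two quadrics}\label{sec:quadrics}
Let $k$ be an algebraically closed field and let $q_1,q_2$ be quadratic forms over $k$ in $x_0,\dots,x_6$. We say that $(q_1,q_2)$ is \emph{regular} if the discriminant $\delta(\lambda,\mu)$ of $\lambda q_1+\mu q_2$ is not identically zero and $\lambda q_1+\mu q_2$ has rank $\ge6$ for all $(\lambda,\mu)\neq0$. We fix a regular pair and put
\[
A=k[x_0,\dots,x_6]/(q_1,q_2),\qquad F=\Proj A.
\]
Then $A$ is Gorenstein of dimension $5$ and $\omega_A=A(-3)$. A singular point of $F$ is the vertex of a quadric in the pencil, so there are only finitely many of them.

\subsection{Koszul duality}
The Koszul dual of $A$ is the Clifford algebra $C$ of $\lambda q_1+\mu q_2$ over $k[\lambda,\mu]$. Its seven generators have degree $1$, and $\lambda,\mu$ have degree $2$. The antisymmetrized product of the generators is a central element $z$ of degree $7$. After rescaling $z$ we have $z^2=\delta$. Put
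\[
W=\Spec k[\lambda,\mu,z]/(z^2-\delta)\setminus\{0\},\qquad \Pscr=[W/\Gm].
\]
The stack $\Pscr$ has a coarse moduli map $p:\Pscr\to\PP^1$. It is singular if $\delta$ has a multiple root. Let $L$ be the line bundle on $\Pscr$ corresponding to the shift $(1)$. Then $L^2=p^*\Oscr(1)$, and $z$ is a section of $L^7$. We denote its zero locus by $\Dscr$. Since $W$ is quasi-affine we have
\begin{equation}\label{eq:Lgen}
\Perf\Pscr=\thick(L^j\mid j\in\ZZ).
\end{equation}

\begin{lemma}\label{lem:koszul}
There is an equivalence $\Phi:D^{\gr}_{sg}(A)\to D^b(\coh\Pscr)$ such that
\begin{equation}\label{eq:shift}
\Phi(E(1))\cong\Phi(E)\otimes L^{-1}[1]
\end{equation}
and such that $\Vscr:=\Phi(k)$ is a nonzero vector bundle. It identifies $\thick(k(j)\mid j\in\ZZ)$ with $\Perf\Pscr$.
\end{lemma}
\begin{proof}
Koszul duality for complete intersections of quadrics \cite[Appendix]{BEH} (see also \cite{Kapranov}) is an equivalence $D^b(\gr A)\cong D^b(\gr C)$. It sends $k$ to $C$, it transforms $(1)$ into $(-1)[1]$, and it matches perfect complexes with complexes whose cohomology is finite dimensional. It therefore induces $D_{sg}^{\gr}(A)\cong D^b(\qgr C)$.

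By regularity, locally on $\Aff^2\setminus\{0\}$ the form $\lambda q_1+\mu q_2$ is the orthogonal sum of a nondegenerate form $q'$ of rank $6$ and a form in one variable. So locally $C$ is the tensor product of the Clifford algebra of $q'$ with $\Oscr_W$. Hence $C$ defines an Azumaya algebra on $\Pscr$, and $\qgr C$ is its category of coherent modules.

We claim $H^2(\Pscr,\Gm)=0$. We have $p_*\Gm=\Gm$ and $H^2(\PP^1,\Gm)=0$. For $i>0$ the sheaf $R^ip_*\Gm$ is supported at the zeros of $\delta$. Its stalks are of the form $H^i(\ZZ/2,O^*)$ for a strictly henselian local ring $O$ with residue field $k$. As the kernel of $O^*\to k^*$ is uniquely $2$-divisible, $H^2(\ZZ/2,O^*)=H^2(\ZZ/2,k^*)=0$. The claim follows from the Leray spectral sequence.

So our Azumaya algebra is split. We obtain an equivalence $\qgr C\cong\coh\Pscr$ which sends $C$ to a vector bundle $\Vscr$ and $(1)$ to $-\otimes L$. Finally $\Oscr_\Pscr$ is a summand of $\Vscr\otimes\Vscr^\vee$, so \eqref{eq:Lgen} gives $\Perf\Pscr=\thick(\Vscr\otimes L^j\mid j\in\ZZ)$.
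\end{proof}

We will use the following object of $\Perf\Pscr$:
\begin{equation}\label{eq:P}
P=\Oscr_\Pscr\oplus L^2\oplus\Oscr_\Dscr[1].
\end{equation}

\begin{lemma}\label{lem:P}
The following holds.
\begin{enumerate}
\item $\Hom(P,P[i])=0$ for $i>0$.
\item For every $j\in\ZZ$ we have $\Hom(P,P\otimes L^j[i])=0$ unless $-1\le i\le2$.
\item $\thick(P)=\Perf\Pscr$.
\item $[P]=[L^2]+[L^{-7}]$ in $K_0(\Pscr)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use the exact sequence
\begin{equation}\label{eq:D}
0\to L^{-7}\xrightarrow{z}\Oscr_\Pscr\to\Oscr_\Dscr\to0.
\end{equation}
It gives (4) at once. It also shows that
\begin{equation}\label{eq:hereditary}
\Ext^{\ge2}(\Gscr,\Gscr')=0\qquad\text{for }\Gscr\in\{\Oscr_\Pscr,L^2,\Oscr_\Dscr\},\ \Gscr'\in\coh\Pscr,
\end{equation}
since $p_*$ is exact and $p(\Dscr)$ is finite. This implies (2).

The element $-1\in\Gm$ acts trivially on $\{z=0\}\subset W$, and it acts by a sign on odd powers of $L$. Hence $R\Gamma(L^j|\Dscr)=0$ for odd $j$. By \eqref{eq:D} this implies $\RHom(\Oscr_\Dscr,\Oscr_\Pscr\oplus L^2)=0$ and $\Ext^{>0}(\Oscr_\Dscr,\Oscr_\Dscr)=0$. The bundle $\Oscr_\Pscr\oplus L^2$ is pulled back from a tilting bundle on $\PP^1$, so it has no higher $\Ext$'s to itself. It has none to $\Oscr_\Dscr$ either. This proves (1).

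For (3) note that $\thick(P)$ contains $p^*\Perf\PP^1$, and hence all even powers of $L$. As $\Oscr_\Dscr\otimes L^2\cong\Oscr_\Dscr$, the twists of \eqref{eq:D} show that it contains the odd powers as well. Now apply \eqref{eq:Lgen}.
\end{proof}

\subsection{Good bundles}
We will need the next definition for families. Let $\Fscr\subset\PP^6_O$ be a flat family of complete intersections of two quadrics over a noetherian ring $O$.

\begin{definition}\label{def:good}
A vector bundle $T$ on $\Fscr$ is \emph{good} if the following conditions hold.
\begin{itemize}
\item[(G1)] $\Oscr_\Fscr$ is a summand of $T$, and $\Oscr_\Fscr(j)\in\thick(T)$ for $0\le j\le 6$.
\item[(G2)] $\Ext^{>0}_\Fscr(T,T(3l))=0$ for all $l\ge0$.
\item[(G3)] $[T]\in\QQ[\Oscr_\Fscr]+(1-[\Oscr_\Fscr(3)])K_0(\Fscr)_\QQ$.
\end{itemize}
\end{definition}
A good bundle is in particular a tilting bundle.

\begin{proposition}\label{prop:good}
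Let $N$ be the graded MCM $A$-module without free summands such that $\Phi(N)=P[-2]$, and put
\[
M=A\oplus A(-1)\oplus A(-2)\oplus N.
\]
Then $T=\tilde M$ is a good bundle on $F$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:koszul} we have $N\in\thick(k(j)\mid j\in\ZZ)$ in $D^{\gr}_{sg}(A)$. So away from the vertex $N$ has finite projective dimension, and being MCM it is locally free there. Thus $T$ is a vector bundle. Below we write $E^*=\RHom_A(E,A)$.

\smallskip
\emph{Step 1.} We claim
\begin{equation}\label{eq:degrees}
M_{<0}=0,\qquad (M^*)_{<-2}=0.
\end{equation}
It suffices to consider $N$. As $N$ has no free summands, no nonzero map $N\to k(-j)$ factors through a free module. Hence
\[
\Hom_{\gr A}(N,k(-j))=\Hom(P[-2],\Vscr\otimes L^j[-j]).
\]
By \eqref{eq:P} and \eqref{eq:hereditary} this vanishes unless $0\le j\le2$. So $N$ is generated in degrees $0,1,2$. In the same way the MCM module $N'$ without free summands which represents $N[1]$ is generated in degrees $-1,0,1$. Let $0\to N\to Q\to N'\to0$ be the minimal free cover of $N'$. Then $N^*$ is a quotient of $Q^*$, so $(N^*)_{<-1}=0$. This proves \eqref{eq:degrees}.

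\smallskip
\emph{Step 2.} We verify (G2). Let $l\ge0$. As $M$ has depth $5$, for $1\le i\le3$ we have
\[
\Ext^i_F(T,T(3l))=\Ext^i_{\gr A}(M,M(3l))=\Hom(P,P\otimes L^{-3l}[3l+i]).
\]
This is zero by Lemma \ref{lem:P}(1) if $l=0$, and by Lemma \ref{lem:P}(2) if $l>0$.

By Serre duality $\Ext^4_F(T,T(3l))$ is dual to $\Hom_{\gr A}(M,M(-3l-3))$. The corresponding stable $\Hom$ is $\Hom(P,P\otimes L^{3l+3}[-3l-3])$, which vanishes by Lemma \ref{lem:P}(2). So any map $M\to M(-3l-3)$ is a sum of compositions
\[
M\to A(-j)\to M(-3l-3).
\]
By \eqref{eq:degrees} the first arrow is zero for $j\ge3$ and the second one is zero for $j\le2$.

\smallskip
\emph{Step 3.} We verify (G1). For $c\in\{0,3\}$ let $\Wscr_c\subset D^b(\gr A)$ be the full subcategory of those $E$ such that $H^*(E)_{<0}=0$ and $H^*(E^*)_{\le -c}=0$. Orlov shows in \cite[Lemmas 2.3, 2.4]{OrlovGraded} that $\Wscr_0\to D^{\gr}_{sg}(A)$ is an equivalence.

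The modules $A(-2),A(-1),A$ form an exceptional collection in $\Wscr_3$. So every $E\in\Wscr_3$ fits in a triangle $E^\circ\to E\to Q\to$ in which $Q$ belongs to the category generated by this collection and $E^\circ$ is left orthogonal to it. Then $E^\circ\in\Wscr_0$, and $E^\circ\cong E$ in $D_{sg}^{\gr}(A)$.

By \eqref{eq:degrees} we have $N\in\Wscr_3$. For $j\ge0$ put $E_j=A(j)_{\ge0}$. The composition factors of $A(j)/E_j$ are of the form $k(i)$ with $i\ge1$, and $k(i)^*=k(3-i)[-5]$ lives in degree $i-3\ge-2$. Hence $E_j\in\Wscr_3$. Moreover $\Phi(E_j)$ is perfect. By Lemma \ref{lem:P}(3) and Orlov's equivalence we obtain $E_j^\circ\in\thick(N^\circ)$, and therefore $E_j\in\thick(M)$. Passing to sheaves gives $\Oscr_F(j)\in\thick(T)$.

\smallskip
\emph{Step 4.} We verify (G3). Put $h=[\Oscr_F(1)]$. Since $1-h$ is nilpotent, $1+h+h^2$ is a unit in $K_0(F)_\QQ$. So we have to show that $[T]$ vanishes in
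\[
V=K_0(F)_\QQ\big/\bigl(\QQ[\Oscr_F]+(1-h)K_0(F)_\QQ\bigr).
\]
If $E\in D^b(\gr A)$ is such that $\Phi(E)$ is perfect then $\tilde E$ is perfect. If $E$ itself is perfect then $[\tilde E]=0$ in $V$. So there is a homomorphism $\kappa:K_0(\Pscr)\to V$ with $\kappa[\Phi(E)]=[\tilde E]$. As $h$ acts trivially on $V$, \eqref{eq:shift} gives $\kappa[L^j]=(-1)^j\kappa[\Oscr_\Pscr]$. By Lemma \ref{lem:P}(4) we conclude that in $V$
\[
[T]=\kappa[P]=\kappa[L^2]+\kappa[L^{-7}]=0.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:dimension}
The purpose of the shift in \eqref{eq:P} is to produce the cancellation in Step 4. It is responsible for the upper bound $2$ in Lemma \ref{lem:P}(2), which is harmless in Step 2 because $F$ has index $3$. For two quadrics in $\PP^4$ the index is $1$ and Step 2 breaks down. This is why our example has dimension $6$ rather than $4$.
\end{remark}

\subsection{The smooth case}
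Now let $K$ be any field and let $F\subset\PP^6_K$ be a smooth complete intersection $q_1=q_2=0$. By \cite[Proposition 2.1]{Reid} there are coordinates over $\bar K$ in which the pencil is spanned by
\begin{equation}\label{eq:diagonal}
\sum_jx_j^2,\qquad\sum_jc_jx_j^2,
\end{equation}
with distinct $c_j$. In particular it is regular. The primitive part of $H^4(\bar F,\QQ_\ell(2))$ has dimension $7$ \cite[Theorem 3.14]{Reid}, and the rest of the cohomology is spanned by the five powers of the hyperplane class.

\begin{lemma}\label{lem:H1}
Assume that $\tau\in\Gal(\bar K/K)$ acts on the primitive part of $H^4(\bar F,\QQ_\ell(2))$ as $\diag(-1,\dots,-1,1)$. Then $\tau$ acts on $K_0(\bar F)$ as an involution, and for this action $H^1(\ZZ/2,K_0(\bar F))\neq0$.
\end{lemma}
\begin{proof}
Since $\delta$ has seven distinct roots, the tilting bundle of Proposition \ref{prop:good} has $3+2+7=12$ nonisomorphic indecomposable summands. Its endomorphism ring has finite global dimension. So $K_0(\bar F)\cong\ZZ^{12}$ and the Euler form is nondegenerate. By Riemann--Roch the Chern character $K_0(\bar F)\otimes\QQ_\ell\to\bigoplus_iH^{2i}(\bar F,\QQ_\ell(i))$ is injective, and hence it is a Galois equivariant isomorphism. Thus $\tau$ acts as an involution and both eigenvalues $\pm1$ have multiplicity $6$.

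The exceptional collection $\Oscr,\Oscr(1),\Oscr(2)$ and its orthogonal give an equivariant decomposition $K_0(\bar F)=\ZZ^3\oplus J$, with trivial action on $\ZZ^3$. The eigenlattices $J^+$, $J^-$ of $J$ have ranks $3$ and $6$. We have
\[
(1-\tau)J/2J^-\cong J/(J^+\oplus J^-)\cong(1+\tau)J/2J^+\subset J^+/2J^+.
\]
So $H^1(\ZZ/2,J)=J^-/(1-\tau)J$ has at least $2^6/2^3$ elements.
\end{proof}

\begin{lemma}\label{lem:determinacy}
Let $g_1,g_2$ be quintic forms over $K$ and let $\mu_3$ act by scalar multiplication on the variables. There is a $\mu_3$-equivariant isomorphism of $K$-algebras
\[
K[[x_0,\dots,x_6]]/(q_1+g_1,q_2+g_2)\cong K[[x_0,\dots,x_6]]/(q_1,q_2).
\]
\end{lemma}
\begin{proof}
We claim that every pair $(h_1,h_2)$ of forms of degree $n\ge3$ can be written as
\begin{equation}\label{eq:T1}
h_i=\sum_j\xi_j\,\partial q_i/\partial x_j+\sum_l a_{il}q_l\qquad(i=1,2)
\end{equation}
with $\deg\xi_j=n-1$ and $\deg a_{il}=n-2$. This is a linear condition, so we may check it for the forms \eqref{eq:diagonal}. The submodule of $A^2$ generated by the vectors $x_j(1,c_j)$ contains $x_ix_jA^2$ for $i\neq j$. It then also contains $x_i^3A^2$, since $x_i^3=-\sum_{j\ne i}x_ix_j^2$ in $A$. This proves the claim.

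Suppose that we have equations $q_i+h_i+(\text{higher order terms})$ in which all terms have degree $\equiv2\bmod3$, and $\deg h_i=n\ge 5$. Choose $\xi_j$, $a_{il}$ as in \eqref{eq:T1}. Substitute $x_j-\xi_j$ for $x_j$ and multiply the pair of equations by the matrix $1-(a_{il})$. Both operations are $\mu_3$-equivariant, and together they remove $h_1,h_2$ while only adding terms of degree $>n$. Iterating and passing to the limit proves the lemma.
\end{proof}

\section{Construction of the example}\label{sec:construction}
From now on we work over $\CC$.

\subsection{The family}\label{sec:family}
Pairs of quadratic forms in seven variables are parametrized by $\Aff^{56}$. The pairs which are not regular form a subset of codimension $\ge2$. Indeed forms of rank $\le5$ have codimension $3$, and $\delta=0$ implies that both $q_1$ and $q_2$ are degenerate. We choose a general affine line $\Aff^1=\Spec\CC[t]\subset\Aff^{56}$. It consists of regular pairs and defines a flat family
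\[
\Fscr=\{q_1=q_2=0\}\subset\PP^6\times\Aff^1.
\]
Only finitely many fibers $F_t$ are singular.

The monodromy group of the universal smooth intersection of two quadrics in $\PP^6$ is the Weyl group of type $D_7$, acting on the primitive cohomology by its reflection representation (\cite[Theorem 3.14]{Reid}, \cite[\S5]{Deligne}, \cite[Theorem 7.2]{HK}). By Zariski's theorem on the fundamental group of a general line section, our family has the same monodromy group. This group contains $\diag(-1,\dots,-1,1)$. Hence:
\begin{equation}\label{eq:tau}
\text{the generic fiber of $\Fscr$, over $K=\CC(t)$, admits a $\tau$ as in Lemma \ref{lem:H1}.}
\end{equation}

\subsection{The base curve}
By a \emph{Galois cover} $B\to\Aff^1$ we mean the normalization of $\Aff^1$ in a finite Galois extension of $\CC(t)$. For a $\CC[t]$-algebra $O$ we denote the base change of $\Fscr$ by $\Fscr_O$.

\begin{lemma}\label{lem:B}
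There is a Galois cover $B\to\Aff^1$ such that $\Fscr_{\Oscr_{B,b}}$ has a good bundle for every closed point $b\in B$.
\end{lemma}
\begin{proof}
Good bundles remain good after an arbitrary base change. For (G2) this holds because $\Fscr$ is flat, so that $R\Gamma$ commutes with derived base change.

Fix $t_0\in\CC$ and put $O=\CC[[t-t_0]]$. By Proposition \ref{prop:good} and Lemma \ref{lem:lift}, applied with $I=(t-t_0)$, there is a tilting bundle $T$ on $\Fscr_O$ which contains the structure sheaf as a summand and restricts to a good bundle on $F_{t_0}$. It satisfies (G2) by Nakayama's lemma, and (G3) because $K_0(\Fscr_O)\cong K_0(F_{t_0})$. So $T$ is good.

Next we descend $T$ to a good bundle over a finitely generated $\CC[t]$-subalgebra $O'\subset O$. Vector bundles, perfect complexes and $K_0$ are compatible with filtered colimits of base rings \cite[3.20]{TT}, which deals with (G1) and (G3). On any model of $T$, (G2) holds for $l\gg0$ by Serre vanishing. For each of the finitely many remaining $l$ the perfect complex $\RHom(T,T(3l))$ becomes a free module in degree zero over $O$. It therefore does so over a large enough $O'$.

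The variety $\Spec O'$ dominates $\Aff^1$ and has a closed point over $t_0$. Choose an irreducible curve through this point which dominates $\Aff^1$, and normalize it. We obtain a smooth affine curve $C$ over which there is a good bundle, and whose image in $\Aff^1$ is an open set containing $t_0$. The images of finitely many such curves $C_1,\dots,C_r$ cover $\Aff^1$.

Let $B$ be a Galois cover whose function field contains those of the $C_i$. Let $b\in B$ lie over $t_0$, and choose $c\in C_i$ over $t_0$. Some point of $B$ dominates $c$, and this point is Galois conjugate to $b$. So there is a morphism $\Spec\Oscr_{B,b}\to C_i$ over $\Aff^1$, along which we may pull back the good bundle.
\end{proof}

We fix such a cover $B$ and denote its Galois group by $\Gamma$.

\subsection{The variety and its resolution}\label{sec:X}
Let $x$ be a singular point of a fiber $F_t$. Since the pencil contains a smooth quadric, there is a unique $[\lambda:\mu]$ such that $\lambda\,dq_1+\mu\,dq_2$ vanishes at $x$. There are finitely many such $(x,t)$. So we can choose quintic forms $g_1,g_2\in\CC[x_0,\dots,x_6]$ such that
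\begin{equation}\label{eq:quintics}
(\lambda g_1+\mu g_2)(x)\neq0
\end{equation}
for all of them. Put $f_i=q_i+g_i$. Both $f_i$ have weight $2$ for $\mu_3$, so we may define
\[
X'=\{f_1=f_2=0\}/\mu_3\subset(\Aff^7/\mu_3)\times\Aff^1.
\]
Let $V\to\Aff^7/\mu_3$ be the blowup of the origin. Thus $V$ is the total space of $\Oscr_{\PP^6}(-3)$, and its zero section is defined by a section $e$ of $\Oscr_V(-3)$. Put
\[
Y'=\{q_1+eg_1=q_2+eg_2=0\}\subset V\times\Aff^1.
\]
The map $Y'\to X'$ is projective and it is an isomorphism outside $\{0\}\times\Aff^1$. The scheme theoretic inverse image of $\{0\}\times\Aff^1$ is $\{e=0\}=\Fscr$.

By \eqref{eq:quintics} and the Jacobian criterion, $Y'\to\Aff^1$ is smooth of relative dimension $5$ along $\Fscr$. So the image in $X'$ of the locus where this fails is closed and disjoint from $\{0\}\times\Aff^1$. Choose a function $u$ on the affine scheme $X'$ which vanishes on this image and is equal to $1$ on $\{0\}\times\Aff^1$.

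\begin{definition}
We let $X$ be the connected component of $\{u\neq0\}\times_{\Aff^1}B$ which contains $Z=\{0\}\times B$. We let $\pi:Y\to X$ be the base change of $Y'\to X'$.
\end{definition}

The group $\Gamma$ acts on $X$ through its action on $B$.

\begin{lemma}\label{lem:X}
$X$ is a normal affine Gorenstein variety of dimension $6$, which is smooth outside $Z$. The map $\pi$ is a projective crepant resolution. The ideal of $Z$ pulls back to the ideal of the divisor $\Fscr_B\subset Y$, and $\Oscr_Y(-\Fscr_B)=\Oscr_Y(3)$.
\end{lemma}
\begin{proof}
By construction $Y$ is smooth over $B$, and the last claim is clear. The inverse image $\tilde X$ of $X$ in $\Aff^7\times B$ is a six-dimensional complete intersection which is smooth outside a curve. So it is normal and Gorenstein. The group $\mu_3$ acts freely outside this curve. It fixes the generator $\operatorname{Res}(dx_0\cdots dx_6/f_1f_2)$ of $\omega_{\tilde X/B}$, which has weight $7-4=3$. Hence $X$ is normal and Gorenstein and $\omega_{X/B}$ is trivial.

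We have $\omega_V=\Oscr_V(-4)$, so $\omega_{Y/B}$ is trivial by adjunction. The relative canonical divisor of $\pi$ is a multiple of $\Fscr_B$, and this multiple is zero since $\Oscr_Y(-\Fscr_B)$ is ample on the $F_t$.
\end{proof}

\section{Local existence}
\begin{proposition}\label{prop:local}
Every closed point $x\in X$ has an affine open neighborhood $U$ such that $\pi^{-1}(U)$ has a tilting bundle containing the structure sheaf as a summand.
\end{proposition}
\begin{proof}
This is trivial outside $Z$, so we assume $x=(0,b)\in Z$. Put $R=\Oscr_{X,x}$, let $I\subset R$ be the ideal of $Z$ and let $\hat R$ be the $I$-adic completion of $R$. Since $R$ is excellent, the faithfully flat map $R\to\hat R$ is regular. Thus $\hat R$ is Gorenstein, normal, and regular outside $V(I)$. Let $Y_R$ and $\hat Y$ be the base changes of $Y$ to $R$ and $\hat R$. In both of them $I$ defines the Cartier divisor $D=\Fscr_{\Oscr_{B,b}}$.

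\smallskip
\emph{Step 1.} By Lemma \ref{lem:B} there is a good bundle on $D$. As $\Oscr(-D)=\Oscr(3)$, Lemma \ref{lem:lift} extends it to a tilting bundle $\hat\Tscr$ on $\hat Y$ containing $\Oscr_{\hat Y}$. Since $K_0(\hat Y)\cong K_0(D)$, condition (G3) becomes
\begin{equation}\label{eq:classY}
[\hat\Tscr]\in\QQ[\Oscr_{\hat Y}]+[\Oscr_D]\cdot K_0(\hat Y)_\QQ.
\end{equation}
The complexes $R\Gamma(\hat\Tscr)$ and $R\Gamma(\hat\Tscr^\vee)$ are summands of $\RHom(\hat\Tscr,\hat\Tscr)$, so they are concentrated in degree zero. By Grothendieck duality and crepancy they are derived $\hat R$-duals of each other. Hence $N=\Gamma(\hat\Tscr)$ is an MCM $\hat R$-module.

\smallskip
\emph{Step 2.} We claim that $[N]$ is a rational multiple of $[\hat R]$ in $G_0(\hat R)_\QQ$. We apply $R\Gamma$ to \eqref{eq:classY}. We have $R\Gamma(\Oscr_{\hat Y})=\hat R$. Since $\hat R/I=\Oscr_{B,b}$ is a discrete valuation ring, the class of a module supported on $V(I)$ is $[\hat R/I]$ times its generic length. So it suffices to show that $[\hat R/I]$ is torsion.

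Choose cubic forms $y_1,\dots,y_5$ without common zero on the four-dimensional closed fiber of $\hat Y$. As sections of $\Oscr_{\hat Y}(3)$ they then have no common zero at all. So as elements of $I$ they generate $I\Oscr_{\hat Y}$, and hence they cut out $V(I)$ set theoretically. As $I$ has height $5$ they form a regular sequence in $\hat R$. By the Koszul resolution the class of $\hat R/(y_1,\dots,y_5)$ is zero. On the other hand it is a positive multiple of $[\hat R/I]$. This proves the claim.

\smallskip
\emph{Step 3.} By Step 2 and Lemma \ref{lem:descent} we may replace $\hat\Tscr$ by $\hat\Tscr^{\oplus r}\oplus\Oscr_{\hat Y}^{\oplus a}$, for suitable $r>0$ and $a\ge0$, and assume $N=M\otimes_R\hat R$ for an $R$-module $M$. Then $\hat\Tscr$ and the sheaf defined by $M$ on $Y_R\setminus D=\Spec R\setminus V(I)$ have isomorphic pullbacks to $\hat Y\setminus D$. The affine map $\hat Y\to Y_R$ is flat and it is an isomorphism over $D$. By formal gluing \cite[Tag 05ES]{Stacks} there is a quasi-coherent sheaf $\Tscr$ on $Y_R$ whose pullback to $\hat Y$ is $\hat\Tscr$.

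By faithful flatness $\Tscr$ is a vector bundle, $\Ext^{>0}(\Tscr\oplus\Oscr,\Tscr\oplus\Oscr)=0$, and $\RHom(\Tscr,-)$ kills no nonzero complex. So $\Tscr\oplus\Oscr$ is a tilting bundle on $Y_R$. It extends to a vector bundle over an affine neighborhood $U$ of $x$. After shrinking $U$ the extension has no higher self-extensions, and the thick subcategory it generates contains $\Oscr,\dots,\Oscr(6)$. So it is tilting.
\end{proof}

\section{Global nonexistence}
\subsection{Invariance under the Galois group}
\begin{proposition}\label{prop:global}
For every $r\ge0$ the variety $X\times\Aff^r$ has no NCCR.
\end{proposition}
\begin{proof}
We first treat $r=0$. Assume that $M$ gives an NCCR of $X$ and let $\eta$ be the generic point of $Z$.

\smallskip
\emph{Step 1.} We claim
\begin{equation}\label{eq:invariant}
\sigma^*M_\eta\cong M_\eta\qquad\text{for all }\sigma\in\Gamma.
\end{equation}
Let $b\in B$ be a closed point with local parameter $s$, and put $x=(0,b)$. Assume that $\sigma\in\Gamma$ fixes $b$. Then $\sigma$ acts as the identity on the scheme theoretic fiber of $X$ over $b$. In other words it acts on $\Oscr_{X,x}$, trivially modulo $s$. The only point of this fiber at which $X$ can be singular is $x$. So Lemma \ref{lem:rigid} gives $\sigma^*M_x\cong M_x$, and localizing we obtain \eqref{eq:invariant} for this $\sigma$.

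The elements $\sigma$ for which \eqref{eq:invariant} holds form a subgroup of $\Gamma$. The stabilizers of the closed points of $B$ generate a normal subgroup $\Gamma'$, and $B/\Gamma'\to\Aff^1$ is finite \'etale. As $\Aff^1$ is simply connected we have $\Gamma'=\Gamma$. This proves the claim.

\smallskip
\emph{Step 2.} Put $K=\CC(t)$, $K'=\CC(B)\subset\bar K$, and let $F$ be the generic fiber of $\Fscr$. Let $S=\bigoplus_{l\ge0}H^0(\bar F,\Oscr(3l))$ be the anticanonical ring of $\bar F$. It is normal, Gorenstein and generated in degree one. The completion of $\Oscr_{X,\eta}$ is
\[
\bigl(K'[[x_0,\dots,x_6]]/(f_1,f_2)\bigr)^{\mu_3},
\]
with $\Gamma$ acting on the coefficients. The isomorphism of Lemma \ref{lem:determinacy} is defined over $K$. So it provides a flat local homomorphism $\Oscr_{X,\eta}\to\hat S$ which is equivariant for $\Gal(\bar K/K)\to\Gamma$, and whose closed fiber is $\bar K$.

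The module $\hat M=M_\eta\otimes\hat S$ gives an NCCR of $\hat S$. Indeed, put $\Lambda=\End(M_\eta)$. Then $\hat M$ is reflexive and $\End(\hat M)=\Lambda\otimes\hat S$ is MCM. The quotient of $\Lambda\otimes\hat S$ by its radical is the semisimple algebra $(\Lambda/\operatorname{rad}\Lambda)\otimes_{K'}\bar K$. By flatness this has finite projective dimension, so $\Lambda\otimes\hat S$ has finite global dimension.

\smallskip
\emph{Step 3.} By \eqref{eq:invariant} the isomorphism class of $\hat M$ is fixed by all of $\Gal(\bar K/K)$. We apply Proposition \ref{prop:obstruction} to the subgroup generated by the element $\tau$ from \eqref{eq:tau}. We find $H^1(\ZZ/2,K_0(\bar F))=0$, which contradicts Lemma \ref{lem:H1}.

\smallskip
Now let $r>0$ and let $k$ be the function field of $\Aff^r$. An NCCR of $X\times\Aff^r$ localizes to an NCCR of $X_k$. The cover $B_k\to\Aff^1_k$ has the same Galois group $\Gamma$, still generated by the stabilizers of the points of $B(\CC)$. Furthermore the absolute Galois group of $k(t)$ surjects onto that of $\CC(t)$, so \eqref{eq:tau} holds over $k(t)$. Hence Steps 1--3 apply to $X_k$, with $K=k(t)$.
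\end{proof}

\begin{remark}
The proof works for every Galois cover $B$, and it only uses $M$ at the points of $Z$ over the ramification points of $B\to\Aff^1$. So the semilocal ring of $X$ at these finitely many points has no NCCR either, while all of its local rings have one.
\end{remark}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:conclusion}
We take $X\times\Aff^{d-6}$ with the resolution $Y\times\Aff^{d-6}$. By Lemma \ref{lem:X} this is a projective crepant resolution of a normal affine Gorenstein variety.

The tilting bundles in (1) are the pullbacks of those in Proposition \ref{prop:local}. If $\Tscr$ is one of them, then $\End(\Tscr)$ is an NCCR by \cite[Theorem 1.5]{IW}. It equals $\End(\pi_*\Tscr)$, because both are reflexive and they agree in codimension one. The module $\pi_*\Tscr$ is MCM since it is a summand of $\End(\Tscr)$.

The first assertion of (2) is Proposition \ref{prop:global}. The second one follows from the first, again by \cite[Theorem 1.5]{IW}.\qed

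\end{document}
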